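\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mmu}{\boldsymbol\mu}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\title{Entropy of Ricci shrinkers with bounded covering geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a bounded error, the entropy of a Ricci shrinker with bounded scalar curvature and non-collapsed local universal covers. The quantity $e^{-\mmu}$ is comparable to the order of the fundamental group times the number of line bundles of bounded curvature on the universal cover. There is no topological assumption and no bound on the sectional curvature. The non-collapsing half of the estimate also holds under a Bakry-\'Emery condition.
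\end{abstract}

\section{Introduction}

A complete Riemannian manifold $(M^n,g)$, together with a smooth function $f$, is called a Ricci shrinker if
\[
\Rc+\na^2f=\tfrac12 g,\qquad R+|\na f|^2=f,
\]
where the second equation normalizes $f$. We take a minimum point $p$ of $f$ as base point and assume $n\ge3$ throughout. The entropy is
\[
\mmu(g)=\log\int_M(4\pi)^{-n/2}e^{-f}\,dV.
\]
A lower bound for $\mmu$ is equivalent to non-collapsing at $p$, and it is the basic hypothesis of the compactness theory of shrinkers \cite{HM,LLW,HLW}. One would therefore like to know what can make $\mmu$ very negative.

The question goes back to work on the Klingenberg--Sakai conjecture. Building on \cite{PRT}, Fang and Rong \cite{FR} and Petrunin and Tuschmann \cite{PT} proved that positive pinching prevents simply connected manifolds with finite $\pi_2$ from collapsing. In \cite{PT}, positive Ricci curvature and bounded sectional curvature suffice. Dong and Li \cite[Theorem 1.1]{DL} proved the corresponding theorem for shrinkers: if $|\Rm|\le A$, $\pi_1(M)=0$ and $\pi_2(M)$ is finite, then $\mmu\ge-C(n,A)$. More recently, Zhang \cite{ZhJ} obtained an unconditional entropy bound for K\"ahler shrinkers, while Ozuch \cite{Oz} constructed collapsing sequences of simply connected positive Einstein $4$-manifolds.

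For $n\ge5$, neither the bound on $\Rm$ nor the assumption on $\pi_2$ can simply be deleted from the theorem of Dong and Li. The Einstein metrics of Wang and Ziller \cite{WZ} on $S^2\times S^3$ collapse with bounded curvature. The Sasaki--Einstein metrics of Collins and Sz\'ekelyhidi \cite{CS} on $S^5$ have volumes tending to zero. Products with Gaussian factors give examples in all higher dimensions.

We replace the curvature bound by a weaker condition, which is also necessary for non-collapsing. We replace the topological assumptions by an explicit correction to the entropy. The geometric condition is the one introduced by Rong; see \cite{Ro22}.

\begin{defn}
Let $\tilde B(x,\rho)$ be the Riemannian universal cover of the ball $B(x,\rho)$, and let $\tilde x$ be a lift of $x$. Given $\rho\in(0,1]$ and $v>0$, we say that $M$ has \textbf{$(\rho,v)$-bounded covering geometry} on a subset if, for every $x$ in that subset, the ball $B(\tilde x,\rho)\subset\tilde B(x,\rho)$ has volume at least $v$.
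\end{defn}

A bound on $|\Rm|$ implies this condition everywhere, with $\rho$ and $v$ depending only on $n$ and that bound \cite{CFG}; see \cite[Introduction]{Ro22}. For a unitary connection on a complex line bundle, we write the curvature as $iF$, where $F$ is a real $2$-form.

\begin{defn}
For a Ricci shrinker $M$ with universal cover $\tilde M$, let $N_A(M)$ be the number of topological isomorphism classes of complex line bundles over $\tilde M$ that admit a unitary connection with $|F|\le1$ on $\{f\le A+1\}$.
\end{defn}

Thus $N_A(M)$ counts the short elements of $H^2(\tilde M;\Z)=\mathrm{Hom}(\pi_2(M),\Z)$. It equals $1$ when $\pi_2(M)$ is finite. Our main result is a two-sided estimate.

\begin{thm}\label{thm:main}
Given $n$ and $A>0$, there is $L=L(n,A)$ with the following property. Let $(M^n,g,f,p)$ be a Ricci shrinker such that $R\le A$ at the critical points of $f$, and suppose that $M$ has $(\rho,v)$-bounded covering geometry on $B(p,L)$. Then
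\[
\Big|\,\mmu(g)+\log\#\pi_1(M)+\log N_A(M)\,\Big|\le C(n,A,\rho,v).
\]
\end{thm}

The theorem of Dong and Li is the case in which $\Rm$ is bounded, $\pi_1(M)=0$ and $\pi_2(M)$ is finite. Even for bounded curvature, Theorem \ref{thm:main} says more: it gives the rate of collapse for every topology. The Wang--Ziller metrics show that the term $\log N_A$ is needed, and the metrics on $S^5$ show that the covering hypothesis is needed.

The proof has three parts. First, we transport short loops along paths, as in Gromov's work on almost flat manifolds \cite{BK}. A second variation argument shows that this transport has no monodromy when $M$ is simply connected. The short loops then generate a single abelian group $\Lambda$, and their number is comparable to $e^{-\mmu}$. This takes the place of the torus action of \cite{Ro96}, which is used in \cite{PRT,PT,DL}. Nilpotent structures have recently been constructed under a stronger, Reifenberg-type covering condition \cite{Wa}, but we need no fibration theorem.

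Second, we turn a definite proportion of the characters of $\Lambda$ into line bundles of small curvature. The passage from approximate cocycles to bundles is in the spirit of \cite{CGM}. A spectral gap for the magnetic Laplacian, adapted from \cite{ELMP}, shows that characters which differ appreciably on short loops give topologically different bundles. This proves the lower bound for $\mmu$. A related phenomenon is the appearance of small eigenvalues on $1$-forms under collapse \cite{CoC,Lo}.

Third, we show that a line bundle of bounded curvature is determined by its approximate holonomy, and we count the possible holonomies. This part uses the codimension $4$ theorem \cite{CN}, the Bogolyubov--Ruzsa lemma \cite{Sa}, and a gradient estimate of the kind found in \cite{BBC}.

We record two consequences.

\begin{cor}\label{cor:area}
In the setting of Theorem \ref{thm:main}, suppose that $H_2(\tilde M;\mathbb Q)$ is spanned by smooth spheres in $\{f\le A+1\}$ of areas $a_1,\dots,a_b$. Then
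\[
\mmu(g)\ge-C(n,A,\rho,v)-\log\#\pi_1(M)-\sum_{j=1}^b\log(1+a_j).
\]
\end{cor}

\begin{cor}\label{cor:iff}
A family of $n$-dimensional Ricci shrinkers with $R\le A$ has entropy bounded below if and only if both of the following hold:
\begin{enumerate}
\item $\#\pi_1(M)\cdot N_A(M)$ is bounded on the family;
\item the members have $(\rho,v)$-bounded covering geometry on $B(p,L(n,A))$ for a common pair $(\rho,v)$.
\end{enumerate}
If $|\Rm|$ is bounded on the family, then (b) is automatic, and (a) implies that only finitely many diffeomorphism types occur.
\end{cor}

The lower bound is local and does not require the soliton equation. Consider complete smooth pointed metric measure spaces $(M^n,g,f,p)$ satisfying
\begin{equation}\label{eq:BE}
\Rc+\na^2f\ge\tfrac12g,\qquad |\na f|\le K(1+d_p),\qquad \Delta f\ge-K(1+d_p)^2,
\end{equation}
where $d_p=d(p,\cdot)$.

\begin{thm}\label{thm:BE}
There is $L_0=L_0(n,K)$ with the following property. Assume \eqref{eq:BE}, let $D\ge L_0$, and let $\Omega$ be a simply connected open set with $B(p,L_0)\subset\Omega\subset B(p,D)$. Suppose that $M$ has $(\rho,v)$-bounded covering geometry on $B(p,4D)$. Then at least $c/\Vol(B(p,1))$ pairwise non-isomorphic line bundles over $\Omega$ admit unitary connections with $|F|\le1$, where $c=c(n,K,D,\rho,v)>0$. In particular, $\Vol(B(p,1))\ge c$ if $\pi_2(\Omega)$ is finite.
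\end{thm}

This contains \cite[Theorem 1.4]{DL}. For $f=0$, it replaces the sectional curvature bound in the non-collapsing theorem of \cite{PT} by bounded covering geometry; see Corollary \ref{cor:Ric}.

The hypothesis at the critical points in Theorem \ref{thm:main} serves only to keep the topology of $M$ in a bounded region, and we do not know whether it can be removed. Our constants are not effective, and the upper bound for $N_A$ is proved only for shrinkers.

Section 2 collects comparison estimates on local covers. Section 3 studies short loops and constructs $\Lambda$. Theorem \ref{thm:main} and its corollaries are proved in Section 4, and Section 5 treats smooth metric measure spaces.

\section{Preliminaries}

We write $B_r=B(p,r)$, $V=\Vol(B_1)$ and $d\nu=e^{f(p)-f}dV$. The following facts are taken from \cite{Ch}, \cite{CZ,HM}, \cite{Wy} and \cite[Lemma 2.5]{LLW}, respectively.

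\begin{lem}\label{lem:basic}
On a Ricci shrinker, $R\ge0$,
\[
\tfrac14(d_p-5n)_+^2\le f\le\tfrac14(d_p+\sqrt{2n})^2,
\]
$\pi_1(M)$ is finite, and $C(n)^{-1}e^{\mmu}\le V\le C(n)e^{\mmu}$.
\end{lem}

Since $|\na f|^2\le f$ and $\Delta f=\frac n2-R\ge-f$, every shrinker satisfies \eqref{eq:BE} with $K=n$.

\emph{Until the end of Proposition \ref{prop:lower}, we assume only the hypotheses of Theorem \ref{thm:BE}.} The number $L_0\ge4n+8K+10$ will be fixed in Lemma \ref{lem:gap}. Put $L=4D$ and $\sigma=\rho/100$. The positive constants $c,C$ depend only on $n,K,D,\rho,v$, and any further dependence is displayed.

Weighted volume comparison \cite{WW} and the resulting segment inequality give volume doubling and the Poincar\'e inequality
\begin{equation}\label{eq:P}
\inf_{m}\int_{B(z,t)}|u-m|^2\le Ct^2\int_{B(z,2t)}|\na u|^2.
\end{equation}
They also give the volume-normalized local Sobolev inequality \cite{SC}. These estimates hold over $B_{L+1}$, both on $M$ and on local covers, as long as the balls involved have compact closure. In particular, $c(t)V\le\Vol(B(x,t))\le CV$ for $x\in B_L$ and $t\le1$.

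As in \cite{ZhZ,LLW}, we also use the conformal metric $h=e^{-2(f-f(p))/(n-2)}g$. It is uniformly bi-Lipschitz to $g$ on $B_{L+1}$, and
\[
\Rc(h)=\Rc+\na^2f+\tfrac1{n-2}\big(df\otimes df+(\Delta f-|\na f|^2)g\big).
\]
Hence $\Rc(h)\ge-Ch$ there. On a shrinker, $\Delta f-|\na f|^2=\frac n2-f$, so $|\Rc(h)|\le C$. The results of \cite{CC1,CC2,CN} that we apply to $h$ are local, and we use them only on relatively compact balls.

Let $x\in B_L$ and $1\le k\le20$. The natural map $\tilde B(x,k\sigma)\to\tilde B(x,\rho)$ is a local isometry. For $t<k\sigma$, it sends the ball $B(\tilde x,t)$ onto the corresponding ball. Therefore
\begin{equation}\label{eq:vol}
ct^n\le\Vol(B(\tilde x,t))\le Ct^n\qquad\text{in }\tilde B(x,k\sigma).
\end{equation}
By doubling, small balls centered in $B(\tilde x,(k-\frac12)\sigma)$ are also uniformly non-collapsed.

\begin{lem}\label{lem:mult}
Let $t\le\sigma/100$ and $\mathsf m=t^n/\Vol(B(x,t))$. In $\tilde B(x,k\sigma)$, every point of $B(x,t)$ has at least $c\,\mathsf m$ lifts in $B(\tilde x,2t)$, and every point of $M$ has at most $C\mathsf m$ lifts in $B(\tilde x,20t)$.
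\end{lem}

\begin{proof}
Let $m(r)$ count the lifts of $x$ in $B(\tilde x,r)$. By path lifting, a point of $B(x,r')$ has between $m(r-r')$ and $m(r+r')$ lifts in $B(\tilde x,r)$. Integrating gives
\[
m(t)\Vol(B(x,t/2))\ge\Vol(B(\tilde x,t/2)),\qquad m(40t)\Vol(B(x,t))\le\Vol(B(\tilde x,41t)).
\]
Now use \eqref{eq:vol}.
\end{proof}

We shall use the following construction twice. Let $W\subset B_D$ be open, let $t\le\sigma/1000$, and let $\{x_a\}$ be a maximal $t$-separated subset of $W$. Put
\[
Y_a=B(\tilde x_a,10t)\subset\tilde B(x_a,\sigma),
\]
and let $Y$ be the part of $\coprod_aY_a$ lying over $W$. On each $Y_a$, take a nonnegative bump function that equals $1$ on $B(\tilde x_a,2t)$, is supported in $B(\tilde x_a,3t)$, and has gradient at most $2/t$. Divide by the sum over the fibers of $Y\to W$. By Lemma \ref{lem:mult} and doubling, the resulting smooth function $\phi\ge0$ on $Y$ satisfies
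\begin{equation}\label{eq:pou}
\sum_{y\mapsto x}\phi(y)=1,\qquad\sum_{y\mapsto x}|d\phi(y)|\le C/t\qquad(x\in W).
\end{equation}
Two points $y\in Y_a$ and $y'\in Y_b$ over the same point of $W$ determine a path $\alpha(y,y')$ from $x_a$ to $x_b$ of length less than $20t$: project a path from $\tilde x_a$ to $y$, and then one from $y'$ to $\tilde x_b$. Its homotopy class in $B(x_a,2\sigma)$ is well defined and locally constant in $(y,y')$. All homotopies of paths fix the endpoints.

The last lemma of this section is a local form of arguments in \cite{CC2}.

\begin{lem}\label{lem:CC}
Let $X=\tilde B(x,k\sigma)$ and $X'=B(\tilde x,(k-\frac12)\sigma)\subset X$.
\begin{enumerate}
\item Given $r,\ep>0$, there is $\delta>0$ with the following property. A deck transformation whose displacement is at most $\delta$ on some ball $B(z,r)$, $z\in X'$, has displacement at most $\ep$ on $X'$.
\item There is a uniform $r_1\in(0,\sigma/8)$ with the following property. Let $\pi:X_1\to X$ be a local isometry, let $\pi(z_1)\in X'$, and let $\bar B(z_1,\sigma/4)$ be compact. Then there is $z'\in B(z_1,\sigma/8)$ such that $\pi$ maps $B(z',r_1)$ onto $B(\pi z',r_1)$ and preserves distances there.
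\end{enumerate}
\end{lem}

\begin{proof}
(a): We use $h$, rescale, and propagate the estimate along chains of small balls. By compactness it then suffices to prove the following. Let $B(y,10)$ be a non-collapsed limit of balls with a lower Ricci bound, and let $\gamma$ be an isometry of $\bar B(y,3)$ that fixes $B(y,r)$ pointwise, where $r\le\frac12$. Then $\gamma$ fixes $B(y,1)$ pointwise.

By \cite[Section 6 and Appendix 1]{CC1}, for each $\eta>0$ there is an open set $Z_\eta\subset B(y,3)$ whose complement has Hausdorff dimension at most $n-2$, and on which all sufficiently small balls are, locally uniformly, $\eta$-close to Euclidean balls after rescaling. Fix $z_0\in Z_\eta\cap B(y,r)$. By \cite[Section 3]{CC2}, almost every $z\in B(y,1)$ is joined to $z_0$ by a minimizing geodesic in $Z_\eta$.

Let $\mathrm{dis}(w,t)$ be the supremum of the displacements of all powers of $\gamma$ on $B(w,t)$. If $\eta=\eta(n)$ is small, then for $w$ on this geodesic and all small $t$,
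\[
\mathrm{dis}(w,t)\le t/20\quad\Longrightarrow\quad\mathrm{dis}(w,2t)\le t/40.
\]
Otherwise a limit would give a nontrivial Euclidean motion all of whose powers move the unit ball by at most $1/20$, and there is no such motion.

Start at $z_0$ with a scale $t$ at which the displacement is zero. The implication lets us move along the geodesic at this scale, so $\mathrm{dis}(z,t)\le t/20$. It also lets us halve the scale at $z$ indefinitely. Hence $\gamma z=z$, and the claim follows by density.

(b): Let $\omega_n$ be the volume of the Euclidean unit ball. Volume convergence and the density of regular points \cite{CC1} give, by compactness, a point $z\in B(\pi z_1,\sigma/8)$ and a small radius $r_0\ge c$ such that $\Vol_h(B_h(z,r_0))\ge0.9\,\omega_nr_0^n$. Lift $z$ to $z'\in B(z_1,\sigma/8)$.

Suppose two distinct points of $B_h(z',\theta r_0)$ have the same image. By path lifting, every point of $B_h(z,(1-2\theta)r_0)$ then has two preimages in $B_h(z',r_0)$. For small $\theta=\theta(n)$, this gives $\Vol_h(B_h(z',r_0))\ge1.5\,\omega_nr_0^n$, contrary to Bishop's inequality. Thus $\pi$ is injective on a $g$-ball $B(z',4r_1)$ with $r_1\ge c$, and path lifting completes the proof.
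\end{proof}

\section{Collapsing with bounded covering geometry}

For $x\in B_L$, the group $\Gamma_x=\pi_1(B(x,\sigma),x)$ acts freely on $\tilde B(x,\sigma)$. Define
\[
|\gamma|=d(\tilde x,\gamma\tilde x),\qquad \|\gamma\|=\sup_{y\in B(\tilde x,\sigma/4)}d(y,\gamma y),\qquad S_x(\delta)=\{\gamma\in\Gamma_x:\|\gamma\|\le\delta\}.
\]
Both $|\cdot|$ and $\|\cdot\|$ are subadditive and invariant under inversion. We abbreviate $S_p(\delta)$ to $S(\delta)$.

\begin{lem}\label{lem:count}
For $0<\delta\le\sigma/10$, the set $\{\gamma\in\Gamma_x:|\gamma|\le\sigma/10\}$ can be divided into at most $C(\delta)$ parts so that $\gamma^{-1}\gamma'\in S_x(\delta)$ whenever $\gamma,\gamma'$ lie in the same part. Moreover,
\[
c(\delta)/V\le\#S_x(\delta)\le C/V.
\]
\end{lem}

\begin{proof}
These elements map $B(\tilde x,\sigma/4)$ isometrically into $B(\tilde x,\sigma/2)$, and both balls have $\delta/10$-nets of size at most $C(\delta)$. Classify the elements by the approximate images of the net points. Since $\|\gamma^{-1}\gamma'\|=\sup_y d(\gamma y,\gamma'y)$, this gives the required parts. By Lemma \ref{lem:mult}, the whole set has between $c/V$ and $C/V$ elements.
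\end{proof}

\begin{lem}\label{lem:transport}
\begin{enumerate}
\item There is $\ep_0\in(0,\sigma/10)$ such that $S_x(\ep_0)\to\pi_1(B(x,10\sigma),x)$ is injective for all $x\in B_L$.
\item For each $\ep>0$ there is $\delta>0$ with the following property. If $\alpha$ is a path of length at most $\sigma$ from $x\in B_L$ to $y\in B_L$, and $\gamma\in S_x(\delta)$, then some $\gamma'\in S_y(\ep)$ satisfies $\alpha\gamma'\alpha^{-1}\simeq\gamma$ in $B(x,3\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Apply Lemma \ref{lem:CC} (b) to $\pi:\tilde B(x,\sigma)\to\tilde B(x,10\sigma)$. If $\gamma$ lies in the kernel and $\|\gamma\|<r_1$, then $z'$ and $\gamma z'$ have the same image under $\pi$. They are therefore equal, so $\gamma=1$. Take $\ep_0<r_1/2$.

(b): The image $\bar\gamma$ of $\gamma$ acts on $\tilde B(x,3\sigma)$ with displacement at most $\delta$ on $B(\tilde x,\sigma/4)$. By Lemma \ref{lem:CC} (a), its displacement on $B(\tilde x,2\sigma)$ is at most $\delta'$, where $\delta'\to0$ as $\delta\to0$. We may assume $\delta'<r_1/4$.

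Let $\pi:\tilde B(y,\sigma)\to\tilde B(x,3\sigma)$ send $\tilde y$ to the endpoint of the lift of $\alpha$, and choose $z'$ by Lemma \ref{lem:CC} (b). The point $\bar\gamma\pi z'$ has a preimage within $\delta'$ of $z'$. This preimage equals $\gamma'z'$ for some $\gamma'\in\Gamma_y$. Since deck actions are free, $\alpha\gamma'\alpha^{-1}$ represents $\bar\gamma$. As $\pi$ preserves distances on $B(z',r_1)$, the displacement of $\gamma'$ on $B(z',r_1/4)$ is at most $\delta'$. A second application of Lemma \ref{lem:CC} (a) gives $\|\gamma'\|\le\ep$ when $\delta$ is small.
\end{proof}

Let $\ep_1\le\ep_0$ be a value of $\delta$ that works in (b) for $\ep=\ep_0$. Given a path $\alpha$ of length at most $\sigma$ from $x$ to $y$, we call $\gamma\in S_x(\ep_1)$ and $\gamma'\in S_y(\ep_1)$ \textbf{parallel along $\alpha$} if $\alpha\gamma'\alpha^{-1}\simeq\gamma$ in $B(x,3\sigma)$.

It is equivalent to require a homotopy in $B(x,9\sigma)$. Indeed, by (a), $\gamma'$ must then be the element supplied by (b). It follows that the relation is symmetric and that $\gamma$ determines $\gamma'$. The relation is also compatible with products, with homotopies of $\alpha$ in $B(x,9\sigma)$, and with concatenation of paths, provided the bounds $\ep_1$ and $\sigma$ are respected.

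Positive curvature now lets us extend short loops globally.

\begin{prop}\label{prop:sections}
There is a uniform $\delta_0\in(0,\ep_1/300)$ such that every $s\in S(100\delta_0)$ extends to a family $s_x\in S_x(\ep_1)$, $x\in B_{D+1}$, with $s_p=s$ and the following properties.
\begin{enumerate}
\item $s_x$ and $s_y$ are parallel along every path in $B_{D+1}$ from $x$ to $y$ of length at most $\sigma$.
\item The map $s\mapsto s_x$ is injective, and $(ss')_x=s_xs'_x$ whenever $s,s',ss'\in S(100\delta_0)$.
\item For each $\ep\in(0,\delta_0]$ there is $\delta\in(0,\delta_0]$ such that, for all $x\in B_{D+1}$,
\[
\{s_x:s\in S(\delta)\}\subset S_x(\ep),\qquad S_x(\delta)\subset\{s_x:s\in S(\ep)\}.
\]
\item The subgroup $\Lambda\subset\Gamma_p$ generated by $S(100\delta_0)$ is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be the set of pairs $(x,\gamma)$, with $x\in B_L$ and $\gamma\in S_x(\ep_1)$, such that $\gamma$ has a parallel along every sufficiently short path from $x$. Each such pair defines a section of $E\to B_L$ over a small convex ball about $x$. Two such sections over a common small ball agree everywhere or nowhere. They therefore make each component of $E$ a Hausdorff manifold on which the projection is a local diffeomorphism. Pull $g$ and $f$ back to $E$.

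A path in $E$ of length at most $\sigma$ has parallel endpoints. Conversely, iterating Lemma \ref{lem:transport} (b) at most $L/\sigma+1$ times gives the following lifting property.
\begin{quote}
$(*)$ For each $\ep>0$ there is $\delta>0$ such that, if $\gamma\in S_x(\delta)$, every path in $B_L$ from $x$ of length at most $L$ lifts to $E$ starting at $(x,\gamma)$, and the lift consists of elements with $\|\cdot\|\le\ep$.
\end{quote}
Choose $\delta_0$ so that $(*)$ holds with $\delta=100\delta_0$ and $\ep=\ep_1/2$. Fix $s\in S(100\delta_0)$ and put $e=(p,s)$. The exponential map of $E$ at $e$ is defined on the ball of radius $L-1$. Hence $\bar B_E(e,L-2)$ is compact, and each of its points is joined to $e$ by a minimizing geodesic.

Let $\alpha:[0,\ell]\to E$, $\ell\ge2$, be such a geodesic ending over $p$. The second variation formula with $\eta(t)=\min\{t,1,\ell-t\}$ gives
\[
\frac12\Big(\ell-\frac43\Big)\le2(n-1)+\int_0^\ell\eta^2(f\circ\alpha)''\,dt\le2(n-1)+2\sup_{B_1}|\na f|.
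\]
Thus $\ell\le L_1:=4n+8K$.

Now consider a point of $E$ over $B_{D+1}$ at distance less than $L_1+D+2$ from $e$. Lifting a minimizing geodesic back to $p$, we reach a point over $p$ at distance less than $L_1+2D+3\le L-2$ from $e$. This distance is at most $L_1$ by the preceding paragraph. So the original point is within $L_1+D+1$ of $e$.

By connectedness, the component $E'$ of $E|_{B_{D+1}}$ through $e$ lies in the compact ball $\bar B_E(e,L_1+D+1)$. Hence $E'\to B_{D+1}$ is a proper local diffeomorphism, and so a covering. Every point of $E'$ over $p$ is reached from $e$ by lifting a loop of length at most $L_1$. Such a loop lies in the simply connected set $\Omega$, so its lift is closed. The covering therefore has one sheet.

This defines $s_x$ and proves (a). Parts (b) and (c) follow from $(*)$ and uniqueness of lifts, applied to a minimizing geodesic between $p$ and $x$. For (d), apply (a) to a shortest loop representing $s'$. Then $s'ss'^{-1}\simeq s$ in $B(p,3\sigma)$, and Lemma \ref{lem:transport} (a) gives $s'ss'^{-1}=s$.
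\end{proof}

Modulo these loops, there are only boundedly many short paths.

\begin{lem}\label{lem:ref}
Let $\{x_a\}\subset B_D$ be $t$-separated, where $t\le\sigma/1000$, and let $0<\delta\le\delta_0$. There is a family of at most $C(t,\delta)$ reference paths $\alpha_k$ between the points $x_a$, of length at most $20t$ and including the constant paths, with the following property. Every path $\alpha$ from $x_a$ to $x_b$ of length at most $20t$ satisfies
\[
\alpha\simeq s_{x_a}\alpha_k\quad\text{in }B(x_a,\sigma)
\]
for some $s\in S(\delta)$ and some $k$.
\end{lem}

\begin{proof}
There are at most $C(t)$ pairs $(a,b)$. For each pair, fix one such path $\alpha_0$, if one exists. Apply Lemma \ref{lem:count} to the loops $\alpha_0\alpha^{-1}$, with a parameter small enough for the second inclusion in Proposition \ref{prop:sections} (c), and choose one path from each part.
\end{proof}

\section{Proof of the main theorem}

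We begin with the spectral gap. For a Hermitian line bundle with unitary connection, let $d_\na^*$ be the adjoint of $d_\na$ in $L^2(\nu)$. For compactly supported bundle-valued $1$-forms, the Weitzenb\"ock formula reads
\begin{equation}\label{eq:W}
\int\big(|d_\na\omega|^2+|d_\na^*\omega|^2\big)\,d\nu=\int\big(|\na\omega|^2+(\Rc+\na^2f)(\omega,\omega)+\langle F*\omega,\omega\rangle\big)\,d\nu,
\end{equation}
where $|F*\omega|\le C(n)|F||\omega|$.

\begin{lem}\label{lem:gap}
There are $\ell=\ell(n,K)\ge1$ and $\tau_0=\tau_0(n)\in(0,1)$ with the following property. If a topologically trivial line bundle over $B_{4\ell}$ has a unitary connection with $|F|\le\tau_0$, then it has a section $u$ over $B_{2\ell}$ with
\[
\int_{B_{2\ell}}(|\na u|^2+|u|^2)\,d\nu\le2,\qquad\int_{B_\ell}|u|^2\,d\nu\ge\frac12.
\]
\end{lem}

We fix $L_0=\max\{4\ell,4n+8K+10\}$.

\begin{proof}
In this proof, $C$ depends only on $n$ and $K$. Write $\Delta_f=\Delta-\na f\cdot\na$. The weighted Laplacian comparison \cite{WW} gives $\Delta_fd_p\le C-d_p/2$ weakly on $\{d_p\ge1\}$, and $\nu(M)<\infty$. Hence $\Delta_f\big(\frac12(d_p-1)_+^2\big)\le C-d_p^2/4$. Multiplying by $w^2$ and integrating by parts, we obtain
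\begin{equation}\label{eq:osc}
\int d_p^2w^2\,d\nu\le C\int(|\na w|^2+w^2)\,d\nu.
\end{equation}
In particular, $W^{1,2}(\nu)$ embeds compactly in $L^2(\nu)$.

Trivialize the bundle. Choose a compactly supported real $1$-form $\beta$ on $M$ such that the connection is $d+i\beta$ on $B_{3\ell}$. For $\theta\in[0,1]$, let $\lambda(\theta)$ be the lowest eigenvalue of the connection Laplacian of $\na=d+i\theta\beta$ on $L^2(M,\nu)$. It is continuous in $\theta$, and $\lambda(0)=0$.

We claim that $\lambda(\theta)\ne\frac18$. Suppose otherwise, let $u$ be an eigenfunction of norm one, and put $\omega=\na u$. Kato's inequality and \eqref{eq:osc} give $\int_{M\setminus B_\ell}|u|^2d\nu\le C\ell^{-2}$. Testing the eigenvalue equation against a cutoff that vanishes on $B_\ell$ then gives $\int_{M\setminus B_{2\ell}}|\omega|^2d\nu\le C\ell^{-2}$.

Let $\zeta$ equal $1$ on $B_{2\ell}$ and vanish outside $B_{3\ell}$, with $|\na\zeta|\le1/\ell$. On $B_{3\ell}$ we have $|d_\na\omega|\le\tau_0|u|$ and $d_\na^*\omega=u/8$. Applying \eqref{eq:W} to $\zeta\omega$ yields
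\[
\Big(\frac12-C(n)\tau_0\Big)\Big(\frac18-\frac C{\ell^2}\Big)\le\Big(\tau_0+\frac1\ell\Big)^2+\Big(\frac18+\frac1\ell\Big)^2.
\]
This is false for small $\tau_0$ and large $\ell$, because $\frac1{16}>\frac1{64}$.

Thus $\lambda(1)<\frac18$. By \eqref{eq:osc}, a normalized eigenfunction for $\theta=1$ has the required properties.
\end{proof}

\begin{prop}\label{prop:lower}
At least $c/V$ line bundles over $B_D$ admit unitary connections with $|F|\le1$ and are pairwise non-isomorphic over $B_{L_0}$.
\end{prop}

\begin{proof}
We choose a small $t$, and then a small $\tau>0$ depending on $t$. Form $\{x_a\}$, $Y$ and $\phi$ as in Section 2 with $W=B_D$, and take the reference paths of Lemma \ref{lem:ref} with $\delta=\delta_0$.

\emph{Step 1: an approximate cocycle with few errors.} For each homotopy class in $B(x_a,2\sigma)$ of paths of length at most $20t$ from $x_a$ to $x_b$, fix one expression $s_{x_a}\alpha_k$ with $s\in S(\delta_0)$. If $a=b$ and the class is that of $s_{x_a}$ for some $s\in S(\delta_0)$, use this $s$, which is unique, and the constant path.

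For $y_0,y_1\in Y$ over the same point, the class of $\alpha(y_0,y_1)$ now determines an element $s_{01}=s(y_0,y_1)\in S(\delta_0)$. It is locally constant in $(y_0,y_1)$.

Let $y_0\in Y_a$, $y_1$ and $y_2$ lie over the same point. Let $\alpha_k,\alpha_{k'},\alpha_{k''}$ be the reference paths chosen for the pairs $01,12,02$. Since $\alpha(y_0,y_1)\alpha(y_1,y_2)\simeq\alpha(y_0,y_2)$, Proposition \ref{prop:sections} gives
\[
(s_{02}^{-1}s_{01}s_{12})_{x_a}\simeq\alpha_{k''}\alpha_{k'}^{-1}\alpha_k^{-1}\quad\text{in }B(x_a,3\sigma).
\]
By Lemma \ref{lem:transport} (a) and Proposition \ref{prop:sections} (b), the element $s_{02}^{-1}s_{01}s_{12}$ is determined by $(k,k',k'')$. All these elements therefore belong to a set $Q\subset\Lambda$ with $\#Q\le C(t)$.

\emph{Step 2: line bundles from characters.} Let $\chi:\Lambda\to S^1$ be a character with $|\arg\chi(q)|\le\tau$ for all $q\in Q$. Write
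\[
\chi(s_{02}^{-1}s_{01}s_{12})=e^{i\eta(y_0,y_1,y_2)},\qquad|\eta|\le\tau.
\]
The function $\eta$ is locally constant. Its \v Cech coboundary lies in $2\pi\Z$ and has size at most $4\tau$, so it vanishes. With sums taken over the fiber of $Y$, define
\[
b(y_0,y_1)=\sum_y\phi(y)\eta(y,y_0,y_1),\qquad G_{01}=\chi(s_{01})e^{-ib(y_0,y_1)},\qquad\beta(y_0)=\sum_y\phi(y)\,db(y_0,y).
\]
The cocycle identity for $\eta$ gives $b(y_0,y_1)+b(y_1,y_2)-b(y_0,y_2)=\eta(y_0,y_1,y_2)$. Hence
\[
G_{01}G_{12}=G_{02},\qquad\beta(y_0)-\beta(y_1)=db(y_0,y_1).
\]
The functions $u$ on $Y$ with $u(y_0)=G_{01}u(y_1)$ are thus the sections of a Hermitian line bundle $\LL_\chi$ over $B_D$, and $d+i\beta$ is a unitary connection on it. Its curvature form is $F=\sum_yd\phi(y)\wedge db(y_0,y)$. By \eqref{eq:pou},
\[
|b|\le\tau,\qquad|\beta|\le C\tau/t,\qquad|F|\le C\tau/t^2.
\]
We choose $\tau\le\frac12$ so that $|\beta|\le1$ and $|F|\le\tau_0$.

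\emph{Step 3: characters that give trivial bundles.} Choose $\delta_1=\delta_1(t)\le\delta_0$ so that $\|s_x\|\le t$ for all $s\in S(\delta_1)$ and $x\in B_D$. We claim that if $\LL_\chi$ is trivial over $B_{L_0}$, then $\chi$ belongs to
\[
\mathcal T=\{\chi:|\chi(s)-1|\le1\text{ for all }s\in S(\delta_1)\}.
\]

Take the section $u$ of Lemma \ref{lem:gap}. The balls $B(x_a,10t)$ have bounded overlap. Hence, for some $a$ such that $B(x_a,t)$ meets $B_\ell$,
\[
0<\int_{B(x_a,10t)}(|\na u|^2+|u|^2)\le C\int_{B(x_a,t)}|u|^2.
\]
View $u$ as a function on $Y_a$. Lemma \ref{lem:mult} and $|\beta|\le1$ give
\[
\int_{Y_a}|du|^2\le C\int_{B(\tilde x_a,2t)}|u|^2.
\]
For $s\in S(\delta_1)$, the isometry $s_{x_a}$ maps $B(\tilde x_a,2t)$ into $B(\tilde x_a,3t)$. By \eqref{eq:P} on the latter ball,
\[
\|u\circ s_{x_a}-u\|_{L^2(B(\tilde x_a,2t))}\le Ct\,\|u\|_{L^2(B(\tilde x_a,2t))}.
\]
On the other hand, $s(s_{x_a}y,y)=s$ by the convention in Step 1, so $|u\circ s_{x_a}-\chi(s)u|\le\tau|u|$ on $B(\tilde x_a,2t)$. Therefore $|\chi(s)-1|\le Ct+\tau$. Here $C$ is independent of $t$. Fixing $t$ with $Ct\le\frac12$ proves the claim.

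\emph{Step 4: counting.} Give the compact dual group $\hat\Lambda$ its Haar probability measure $\mathfrak m$, and put
\[
\mathcal B=\{\chi:|\arg\chi(q)|\le\tau/2\text{ for all }q\in Q\}.
\]
Divide $(S^1)^Q$ into cubes of side at most $\tau/2$, and translate a preimage of largest measure. This shows that $\mathfrak m(\mathcal B)\ge\lceil4\pi/\tau\rceil^{-\#Q}\ge c$.

On $\mathcal T$ we have $|\sum_{s\in S(\delta_1)}\chi(s)|\ge\frac12\#S(\delta_1)$. Parseval's identity and Lemma \ref{lem:count} then give
\[
\mathfrak m(\mathcal T)\le4/\#S(\delta_1)\le CV.
\]

For $\chi,\chi'\in\mathcal B$, the construction gives $\LL_\chi\otimes\LL_{\chi'}^{-1}=\LL_{\chi/\chi'}$. By Step 3, the characters in $\mathcal B$ that give any one isomorphism class over $B_{L_0}$ lie in a single translate of $\mathcal T$. There are consequently at least $\mathfrak m(\mathcal B)/\mathfrak m(\mathcal T)\ge c/V$ classes.
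\end{proof}

We now return to shrinkers. Let $M$ be a simply connected shrinker as in Theorem \ref{thm:main}. The function $f$ is proper, and $f=R\le A$ at its critical points. So the inclusion $\{f<a\}\subset M$ is a homotopy equivalence for every $a>A$. With $K=n$, put
\begin{equation}\label{eq:choice}
a_0=A+2+\tfrac14(L_0+\sqrt{2n})^2,\qquad\Omega=\{f<a_0\},\qquad D=2\sqrt{a_0}+5n,\qquad L=4D.
\end{equation}
This is the constant $L(n,A)$ of Theorem \ref{thm:main}. By Lemma \ref{lem:basic}, the hypotheses of Theorem \ref{thm:BE} hold, so all the preceding results apply.

For the reverse estimate we use two further results.

First, by \cite[Theorem 1.8 and the remark following it]{CN}, the points of harmonic radius at most $r$ in a non-collapsed ball with bounded Ricci curvature have total volume at most $Cr^3$.

Second, let $\Sigma$ be a finite symmetric subset of an abelian group with $\#(\Sigma\Sigma)\le C_1\#\Sigma$. By \cite[Theorem 1.1]{Sa}, the product $\Sigma\Sigma\Sigma\Sigma$ contains a set
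\begin{equation}\label{eq:prog}
P=\{z\,\xi_1^{l_1}\cdots\xi_m^{l_m}:z\in H,\ |l_j|\le n_j\},
\end{equation}
where $H$ is a finite subgroup and
\[
m\le C(C_1),\qquad\#P=\#H\prod_j(2n_j+1)\ge c(C_1)\,\#\Sigma.
\]

\begin{prop}\label{prop:upper}
In this setting, $N_A(M)\le C/V$.
\end{prop}

\begin{proof}
Let $\Omega_1=\{f<A+\frac12\}$, a connected set containing $p$. Since $\sqrt f$ is $\frac12$-Lipschitz, there is $\kappa=\kappa(A)\in(0,\frac1{10})$ such that the $10\kappa$-neighborhood of $\Omega_1$ lies in $\{f<A+1\}$. Let $U'$ and $U$ be the $2\kappa$- and $6\kappa$-neighborhoods of $\Omega_1$. Their volumes are comparable to $V$. Applying \eqref{eq:P} along chains of balls gives
\begin{equation}\label{eq:PU}
\inf_m\int_{U'}|w-m|^2\le C\int_U|\na w|^2.
\end{equation}
We choose a small number $r>0$ at the end of the proof. The constants $C$, and those implicit in $O(\cdot)$, are independent of $r$.

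\emph{Step 1: a large regular region.} Call $x\in U$ regular if the ball $B(\tilde x,100r)\subset\tilde B(x,10\sigma)$ lies in a coordinate ball of radius $Cr$ in which $g$ is $C$-bi-Lipschitz to the Euclidean metric. Let $\mathcal R$ be the set of regular points.

Apply the harmonic radius estimate to $h$ on the covers $\tilde B(x_0,20\sigma)$, $x_0\in U$. For $x\in B(x_0,\sigma/100)$, a small harmonic chart about a lift of $x$ lifts further to $\tilde B(x,10\sigma)$. Moreover, each such $x$ has at least $c/V$ lifts in $B(\tilde x_0,\sigma)$, by Lemma \ref{lem:mult}. It follows that
\[
\Vol(U\setminus\mathcal R)\le Cr^3V.
\]

Let $x\in\mathcal R$, and consider a connection with $|F|\le2$ on $\{f\le A+1\}$. The radial gauge and the cone construction in the coordinate ball give the following two facts.
\begin{enumerate}[label=(\roman*)]
\item The pulled-back bundle has a unit section over $B(\tilde x,100r)$ whose covariant derivative is $O(r)$.
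\item A loop of length $l\le100r$, based within $10r$ of $x$ and contractible in $B(x,10\sigma)$, has holonomy $1+O(l^2)$.
\end{enumerate}

The function $\zeta=(1-d(\cdot,\mathcal R)/r)_+$ satisfies $\int_U|\na\zeta|^2\le CrV$. If $W$ is any union of components of $U\cap\{\zeta>0\}$, then \eqref{eq:PU} applied to $\zeta1_W$ gives
\[
\min\{\Vol(U'\cap W),\Vol(U'\setminus W)\}\le CrV.
\]
The components together fill almost all of $U'$. By adding them one at a time, we see that for small $r$ a single component $W$ satisfies $\Vol(U'\setminus W)\le CrV$.

Replace $\zeta$ by $\zeta1_W$, and form $\{x_a\}$, $Y$ and $\phi$ for this $W$ with $t=r$. Since $W$ is connected, each $x_a$ is joined to $x_1$ by a path of length at most $C(r)$ that stays within $3r$ of $\mathcal R$.

\emph{Step 2: counting holonomies at $x_1$.} For $1\le j\le12$, let
\[
\Sigma_j=\{s\in S(j\delta_0):|s_{x_1}|\le jr\}.
\]
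These sets are symmetric, and $\Sigma_j\Sigma_{j'}\subset\Sigma_{j+j'}$. We claim that $\#\Sigma_{12}\le C\#\Sigma_1$. Divide $S(12\delta_0)$ by Lemma \ref{lem:count} with $\delta=\delta_0$, and cover $B(\tilde x_1,13r)$ by $C$ balls of radius $r/2$. If two elements of $\Sigma_{12}$ lie in the same part and send $\tilde x_1$ into the same ball, their quotient lies in $\Sigma_1$. This proves the claim.

There is therefore a set $P\subset\Sigma_4$ of the form \eqref{eq:prog} with $m\le C$ and $\#P\ge c\,\#\Sigma_1$. Choose a maximal set $Z\subset\Sigma_1$ for which the translates of $P$ by elements of $Z$ are disjoint. Then $\#Z\le\#\Sigma_5/\#P\le C$ and $\Sigma_1\subset ZPP$.

Let $\LL$ be a bundle counted by $N_A(M)$, equipped with a connection as in the definition. Let $\Theta_x(s)$ be its holonomy along a fixed shortest loop representing $s_x$, and write $\Theta=\Theta_{x_1}$. By (ii),
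\[
\Theta(ss')=\Theta(s)\Theta(s')+O(r^2)\qquad\text{whenever }s,s',ss'\in\Sigma_{12}.
\]
Thus $\Theta|_{\Sigma_1}$ is determined up to $O(r^2)$ by its restrictions to $Z$, to $H$, and to the sets $\{\xi_j^l:|l|\le n_j\}$.

On $H$, the argument of $\Theta(s)\Theta(s')\Theta(ss')^{-1}$ is a real $2$-cocycle of size $O(r^2)$. Averaging it over $s'\in H$ corrects $\Theta$ by $O(r^2)$ to one of the $\#H$ characters of $H$.

On the powers of $\xi_j$, where we may assume $n_j\ge1$, write $\Theta(\xi_j^l)=e^{iq(l)}$ for $0\le l\le n_j$. Choose the real numbers $q(l)$ so that $q(0)=0$ and $q(l+1)-q(l)=q(1)+O(r^2)$. The expression $q(l+l')-q(l)-q(l')$ is within $O(r^2)$ of $2\pi\Z$, and it changes by $O(r^2)$ when $l$ increases by one. It is therefore $O(r^2)$. Subtract a linear function to arrange $q(n_j)=0$. The relations
\[
q(2l)=2q(l)+O(r^2)\quad(l\le n_j/2),\qquad q(n_j-l)=-q(l)+O(r^2)
\]
then force $\max|q|=O(r^2)$. Hence $\Theta(\xi_j^l)=e^{il\theta_j}+O(r^2)$ for $|l|\le n_j$, and $\theta_j$ can be taken from a fixed set of at most $Cn_j/r^2$ values.

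Altogether, the possible functions $\Theta|_{\Sigma_1}$ fall into at most $C(r)\#P\le C(r)/V$ classes, each of diameter $O(r^2)$ in the supremum norm.

\emph{Step 3: holonomy along all short paths.} Given $\ep\le r$, choose $\delta\le\delta_0$ so that $\|s_x\|\le\ep$ for all $s\in S(\delta)$ and $x\in B_{D+1}$. Then $S(\delta)\subset\Sigma_1$. Divide the path from $x_1$ to $x_a$ into at most $C(r)/\ep$ arcs of length at most $\ep$. By Proposition \ref{prop:sections} (a) and (ii), $\Theta_x(s)$ changes by $O(\ep^2)$ along each arc. So we can fix $\ep=\ep(r)$ such that
\[
|\Theta_{x_a}(s)-\Theta(s)|\le r^2\qquad\text{for all }a\text{ and all }s\in S(\delta).
\]

Take the at most $C(r)$ reference paths of Lemma \ref{lem:ref} for $t=r$ and this $\delta$. For each $\LL$, choose unit vectors $e_a\in\LL_{x_a}$. Parallel transport along a reference path is then a unit complex number. Record these numbers to precision $r^2$, together with the class of $\Theta|_{\Sigma_1}$. There are at most $C(r)/V$ possible records.

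It remains to show that, for $r$ small, two bundles $\LL,\LL'$ with the same record are isomorphic. Put $\LL_0=\LL\otimes\LL'^{-1}$, and denote its induced unit vectors again by $e_a$. Lemma \ref{lem:ref} and (ii) show that parallel transport in $\LL_0$ along any path of length at most $20r$ from $x_a$ to $x_b$ carries $e_a$ to $e_b+O(r^2)$.

\emph{Step 4: a nowhere vanishing section.} By (i), the pullback of $\LL_0$ to $Y_a$ has a unit section $\psi$ with $\psi(\tilde x_a)=e_a$ and $|\na\psi|\le Cr$. By Step 3, $|\psi(y)-\psi(y')|\le Cr^2$ whenever $y,y'\in Y$ lie over the same point. Define
\[
w(x)=\zeta(x)\sum_{y\mapsto x}\phi(y)\psi(y)
\]
on $W$, and put $w=0$ on $U\setminus W$. From \eqref{eq:pou} and $\sum_y d\phi(y)=0$, we obtain $|\na w|\le|\na\zeta|+Cr$. Also $\zeta(1-Cr^2)\le|w|\le1$. Hence
\[
\int_{U'}\big(|\na w|^2+(1-|w|)^2\big)\le CrV.
\]

Let $u$ minimize $\int_{U'}(|\na u|^2+|u-w|^2)\,d\nu$ among sections of $\LL_0$ over $U'$. Truncation shows that $|u|\le1$, and comparison with $w$ gives
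\begin{equation}\label{eq:u}
\int_{U'}\big(|\na u|^2+(1-|u|)^2\big)\le CrV.
\end{equation}
The minimizer solves $d_\na^*\na u=w-u$ and is locally $C^2$. Thus $\omega=\na u$ satisfies $|d_\na\omega|\le2$ and $|d_\na^*\omega|\le2$.

Put $\Psi=(1+|\omega|^2)^{1/2}$. Apply the polarized form of \eqref{eq:W} to $\omega$ and $\varphi^2\Psi^{2q}\omega$, where $q\ge0$ and $\varphi$ is a cutoff supported in $U'$. Using $|\na\Psi|\le|\na\omega|$ and Young's inequality, we get
\[
\int\varphi^2|\na\Psi^{q+1}|^2\,d\nu\le C(q+1)^2\int(\varphi^2+|\na\varphi|^2)\Psi^{2q+2}\,d\nu.
\]
Moser iteration with the normalized Sobolev inequality, together with \eqref{eq:u}, gives $|\na u|\le C$ on the $\kappa$-neighborhood of $\Omega_1$.

If $u$ vanished at a point of $\Omega_1$, then $|u|\le\frac12$ on a ball of volume at least $cV$. This contradicts \eqref{eq:u} once $r$ is fixed small enough. Hence $\LL_0$ is trivial over $\Omega_1$. Since $\Omega_1\subset M$ is a homotopy equivalence, $\LL\cong\LL'$.
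\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The universal cover $\tilde M$ is a shrinker with entropy $\mmu(g)+\log\#\pi_1(M)$, and $N_A(\tilde M)=N_A(M)$. It also satisfies the hypotheses of the theorem. Indeed, if $\hat x\in\tilde M$ lies over $x$, the local isometry $\tilde B(\hat x,\rho)\to\tilde B(x,\rho)$ maps the central $\rho$-ball onto the central $\rho$-ball. We may therefore assume that $M$ is simply connected, and make the choices \eqref{eq:choice}.

Restrict the bundles of Proposition \ref{prop:lower} to $\Omega$. They remain pairwise non-isomorphic. They extend to $M$ because $\Omega\subset M$ is a homotopy equivalence, and their connections can be kept unchanged on the compact set $\{f\le A+1\}\subset\Omega$. Together with Proposition \ref{prop:upper}, this gives
\[
c\le V\cdot N_A(M)\le C.
\]
The theorem now follows from Lemma \ref{lem:basic}.
\end{proof}

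\begin{proof}[Proof of Corollaries \ref{cor:area} and \ref{cor:iff}]
A line bundle on $\tilde M$ is determined by its degrees on the given spheres. If $|F|\le1$ on $\{f\le A+1\}$, the $j$th degree is at most $a_j/2\pi$ in absolute value. Hence $N_A(M)\le\prod_j(1+a_j)$, which proves Corollary \ref{cor:area}.

In Corollary \ref{cor:iff}, conditions (a) and (b) give an entropy bound by Theorem \ref{thm:main}. Conversely, an entropy bound and volume comparison give $\Vol(B(x,1))\ge v$ for all $x\in B_L$, with a uniform $v>0$. Since $B(\tilde x,1)$ projects onto $B(x,1)$, this proves (b), and Theorem \ref{thm:main} then gives (a). The last assertion follows from \cite{CFG} and the finiteness of diffeomorphism types under curvature and entropy bounds \cite[Section 2]{DL}.
\end{proof}

\section{Non-collapsing for smooth metric measure spaces}

The soliton equation was not used in Section 3, Lemma \ref{lem:gap} or Proposition \ref{prop:lower}. Neither was any information about the topology outside $\Omega$.

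\begin{proof}[Proof of Theorem \ref{thm:BE}]
Restrict the bundles of Proposition \ref{prop:lower} to $\Omega\supset B_{L_0}$. This proves the first assertion. If $\pi_2(\Omega)$ is finite, then $H^2(\Omega;\Z)=\mathrm{Hom}(\pi_2(\Omega),\Z)=0$. There is then only one line bundle over $\Omega$, so $c/V\le1$.
\end{proof}

To recover \cite[Theorem 1.4]{DL}, suppose that $\Rc+\na^2f\ge\kappa g$ with $\kappa>0$, that $|\Rm|$ and $|\na^2f|$ are bounded, and that $p$ is a minimum point of $f$. A $C^2$-small smoothing of $f$ and a rescaling give \eqref{eq:BE}, and \cite{CFG} gives bounded covering geometry. By \cite[Lemmas 5.2 and 5.3]{DL}, $f$ grows quadratically and has no critical points outside a ball of controlled radius. If $M$ is simply connected and $\pi_2(M)$ is finite, a sufficiently large sublevel set therefore serves as $\Omega$.

Finally, take $f=0$ and let $\Omega$ be the whole universal cover, whose diameter is bounded by Myers' theorem. We obtain the following statement, in which there is no upper curvature bound.

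\begin{cor}\label{cor:Ric}
Let $M^n$ be a closed manifold with $\Rc\ge(n-1)g$, finite second homotopy group and $(\rho,v)$-bounded covering geometry. Then
\[
\#\pi_1(M)\cdot\Vol(M)\ge c(n,\rho,v)>0.
\]
\end{cor}

\end{document}
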